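\documentclass[a4paper,10pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bussproofs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CLKID}{\ensuremath{\mathtt{CLKID}^{\omega}}}
\newcommand{\LKID}{\ensuremath{\mathtt{LKID}^{\omega}}}
\newcommand{\Aone}{\mathrm{Add}_1}
\newcommand{\Atwo}{\mathrm{Add}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rone}{\ensuremath{(\Aone\,\mathrm{R}_1)}}
\newcommand{\Rtwo}{\ensuremath{(\Aone\,\mathrm{R}_2)}}
\newcommand{\EqL}{\ensuremath{({=}\,\mathrm{L})}}
\newcommand{\Case}[1]{\ensuremath{(\mathrm{Case}\ #1)}}

\title{A short proof of the failure of cut-elimination in cyclic proofs\\
for first-order logic with inductive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

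\begin{document}
\maketitle

\begin{abstract}
Cyclic proofs express induction by cycles in a finite derivation.
Oda, Brotherston and Tatsuta showed that, in the cyclic proof system for
first-order logic with inductive definitions, an entailment between two
definitions of addition has a proof but no cut-free proof.
This paper gives a short semantic proof of their theorem.
It adds one use of the pigeonhole principle to the usual soundness argument.
\end{abstract}

\section{Introduction}

A cyclic proof is a finite derivation in which an open leaf may be linked to
another occurrence of the same sequent, subject to a condition that guarantees
infinite descent. The standard system of this kind for first-order logic with
inductive definitions is \CLKID\ \cite{Bro,BS}.

Whether cuts can be eliminated matters for proof search, since a cut formula
has to be guessed. The infinitary system \LKID\ is complete without cut
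\cite{BS}, but Brotherston conjectured that its cyclic subsystem \CLKID\ needs
cut \cite[Conjecture 5.2.4]{Bro}. Oda, Brotherston and Tatsuta \cite{OBT}
confirmed this with the sequent $\Atwo(x,y,z)\vdash\Aone(x,y,z)$. Their proof
is syntactic. It normalizes the cycles, changes the equality rule, and then
uses eleven lemmas on congruences, indices and paths to find infinitely many
nodes in a finite proof. Oda and Kimura \cite{OK} simplified the technique for
a different sequent with unary predicates, still using cycle-normalization and
the changed equality rule. We know of no simpler argument in the literature.

This paper proves the theorem of \cite{OBT}, for the same sequent and the same
system, from two short lemmas. We evaluate a supposed cut-free proof in a
structure where two long successor chains merge, and read the predicates so
that the root is false. Only one rule can be unsound for this reading, and
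only at the point where the chains merge. A sequent of the proof has too few
terms to fill a chain, and this lets us move its values away from that point.
The proof figure is never transformed, and its cycles are never examined.

The counterexample and its derivation with cut are taken from \cite{OBT}.
Following a false sequent upwards while a measure decreases along traces is
the soundness argument of Brotherston and Simpson \cite{Bro,BS}. Specially
built models have been used for unprovability before: by Berardi and Tatsuta
for explicit induction \cite{BT} and, closer to our use, by Das and Girlando,
who study supposed cut-free cyclic proofs of transitive closure logic in an
adversarial model \cite[Section 3.3]{DG}. Cut-elimination also fails for
cyclic proofs in separation logic \cite{KNTU} and bunched logic \cite{SNK}.
What we add is the structure and the reading of the predicates in
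Section~\ref{sec:ref}, together with Lemma~\ref{lem:gap}.

Section~\ref{sec:lang} fixes the language, and Section~\ref{sec:sys} recalls
\CLKID. Section~\ref{sec:main} proves the theorem, without relying on any
cited result. Section~\ref{sec:concl} concludes.

\section{Language}\label{sec:lang}

We work in a first-order language with equality that contains a constant $0$,
a unary function symbol $s$, and two ternary inductive predicate symbols whose
productions are
\[
\frac{}{\Aone(0,y,y)}\qquad
\frac{\Aone(x,y,z)}{\Aone(sx,y,sz)}\qquad
\frac{}{\Atwo(0,y,y)}\qquad
\frac{\Atwo(x,sy,z)}{\Atwo(sx,y,z)}.
\]
In a \emph{sequent} $\Gamma\vdash\Delta$, the antecedent $\Gamma$ and the
consequent $\Delta$ are finite sets of formulas. A comma means union, so
contraction is built in. We write $[\theta]$ for the application of a
simultaneous substitution $\theta$, and $\equiv$ for syntactic identity. The
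\emph{terms of} a sequent are all the terms occurring in it, subterms
included.

\section{The cyclic proof system \CLKID}\label{sec:sys}

This section recalls the systems of \cite{Bro,BS}, as formulated in
\cite{OBT}.

\subsection{Inference rules}

Figure~\ref{fig:rules} lists the structural rules and the rules for $=$,
$\Aone$ and $\Atwo$. There are also the usual rules for connectives and
quantifiers, and the rules for any other inductive predicates of the language.
About these we need only that the conclusion contains the connective,
quantifier or predicate concerned.

In a Case rule, the atom displayed in the conclusion is the \emph{principal
formula}. It may also belong to $\Gamma$. The inductive atom displayed in the
right assumption is its \emph{case-descendant}.

\begin{figure}[ht]
\begin{gather*}
\frac{}{\Gamma,\varphi\vdash\varphi,\Delta}\,(\mathrm{Axiom})\qquad
\frac{\Gamma\vdash\Delta}{\Gamma,\Gamma'\vdash\Delta,\Delta'}\,(\mathrm{Weak})
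\qquad
\frac{\Gamma\vdash\Delta}{\Gamma[\theta]\vdash\Delta[\theta]}\,(\mathrm{Subst})
\\[1.5ex]
\frac{\Gamma\vdash\varphi,\Delta\qquad\Gamma,\varphi\vdash\Delta}
     {\Gamma\vdash\Delta}\,(\mathrm{Cut})\qquad
\frac{}{\Gamma\vdash t=t,\Delta}\,({=}\,\mathrm{R})
\\[1.5ex]
\frac{\Gamma[x:=u,y:=t]\vdash\Delta[x:=u,y:=t]}
     {\Gamma[x:=t,y:=u],\ t=u\vdash\Delta[x:=t,y:=u]}\,\EqL
\\[1.5ex]
\frac{}{\Gamma\vdash\Aone(0,b,b),\Delta}\,\Rone\qquad
\frac{\Gamma\vdash\Aone(a,b,c),\Delta}{\Gamma\vdash\Aone(sa,b,sc),\Delta}\,\Rtwo
\\[1.5ex]
\frac{}{\Gamma\vdash\Atwo(0,b,b),\Delta}\,(\Atwo\,\mathrm{R}_1)\qquad
\frac{\Gamma\vdash\Atwo(a,sb,c),\Delta}{\Gamma\vdash\Atwo(sa,b,c),\Delta}\,
(\Atwo\,\mathrm{R}_2)
\\[1.5ex]
\frac{\Gamma,a=0,b=y,c=y\vdash\Delta\qquad
      \Gamma,a=sx,b=y,c=sz,\Aone(x,y,z)\vdash\Delta}
     {\Gamma,\Aone(a,b,c)\vdash\Delta}\,\Case{\Aone}
\\[1.5ex]
\frac{\Gamma,a=0,b=y,c=y\vdash\Delta\qquad
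      \Gamma,a=sx,b=y,c=z,\Atwo(x,sy,z)\vdash\Delta}
     {\Gamma,\Atwo(a,b,c)\vdash\Delta}\,\Case{\Atwo}
\end{gather*}
\caption{Inference rules. In the Case rules, $x,y,z$ are distinct variables
not free in the conclusion.}
\label{fig:rules}
\end{figure}

\subsection{Infinitary proofs}

\begin{definition}[Trace]
Let $(\Gamma_i\vdash\Delta_i)_i$ be a path in a derivation tree, read from
conclusions to assumptions. A \emph{trace} following it is a sequence of
inductive atoms $\tau_i\in\Gamma_i$ that satisfies the following, according
to the rule with conclusion $\Gamma_i\vdash\Delta_i$.
\begin{enumerate}
\item For (Subst), $\tau_i\equiv\tau_{i+1}[\theta]$.
\item For \EqL, $\tau_i\equiv F[x:=t,y:=u]$ and
      $\tau_{i+1}\equiv F[x:=u,y:=t]$ for some atom $F$.
\item For a Case rule, either $\tau_{i+1}\equiv\tau_i$, or $\tau_i$ is the
      principal formula and $\tau_{i+1}$ is a case-descendant of it. In the
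      second situation $\tau_i$ is a \emph{progress point}.
\item For every other rule, $\tau_{i+1}\equiv\tau_i$.
\end{enumerate}
\end{definition}

\begin{definition}[\LKID\ proof]
An \emph{\LKID\ proof} is a possibly infinite derivation tree without open
leaves that satisfies the \emph{global trace condition}: each infinite path
has a tail followed by a trace with infinitely many progress points.
\end{definition}

\subsection{Cyclic proofs}

\begin{definition}[\CLKID\ proof]
A \emph{pre-proof} is a finite derivation tree in which each open leaf, called
a \emph{bud}, is assigned a \emph{companion}: a node that is not a bud and
carries the same sequent. Its \emph{tree-unfolding} results from repeatedly
replacing each bud by the subtree at its companion. A pre-proof is a
\emph{\CLKID\ proof} if its tree-unfolding is an \LKID\ proof. It is
\emph{cut-free} if it does not use (Cut).
\end{definition}

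\section{The counterexample to cut-elimination in \CLKID}\label{sec:main}

This section gives the new proof of the following theorem.

\begin{theorem}[Oda, Brotherston and Tatsuta \cite{OBT}]\label{thm:main}
The sequent $\Atwo(x,y,z)\vdash\Aone(x,y,z)$
\begin{enumerate}
\item[(1)] has a \CLKID\ proof, and
\item[(2)] has no cut-free \CLKID\ proof.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

Part (1) is an explicit derivation. For part (2), we suppose that a cut-free
proof is given and define when an assignment of values to the variables
\emph{refutes} a sequent. Lemma~\ref{lem:gap} shows that a refuting assignment
can be chosen to avoid one troublesome value. Lemma~\ref{lem:step} deduces
that every refuted node has a refuted child, with natural numbers attached to
the traces that never increase and that drop at progress points. The root is
refuted, so we obtain a path that violates the global trace condition.

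\subsection{Assuming a cut-free proof}

Until the proof of part (2) is complete, suppose that $\mathcal{P}$ is a
cut-free \CLKID\ proof of the sequent, and let $T$ be its tree-unfolding.
Every sequent of $T$ occurs in the finite tree $\mathcal{P}$. Hence we can fix
a number $n$ such that \emph{every sequent of $T$ has fewer than $n$ terms}.

\begin{remark}\label{rem:shape}
In each sequent of $T$, the antecedent consists of equations and
$\Atwo$-atoms, the consequent consists of $\Aone$-atoms, and the terms are
built from variables, $0$ and $s$. Indeed, the root has this form. Apart from
(Cut), a sequent of this form can be the conclusion only of
\[
(\mathrm{Weak}),\quad \EqL,\quad (\mathrm{Subst}),\quad \Case{\Atwo},\quad
\Rone,\quad \Rtwo,
\]
and the assumptions of the rule then have the same form. In particular, $T$
uses only these six rules.
\end{remark}

\subsection{Refuting assignments}\label{sec:ref}

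Let $M$ consist of $\N$ and $n$ new elements
$\overline{0},\dots,\overline{n-1}$. Interpret the constant $0$ by the number
$0$, and $s$ by the arrows in the following diagram.
\[
\begin{array}{ccccccccccccc}
\overline{0}&\to&\overline{1}&\to&\cdots&\to&\overline{n-1}\\
&&&&&&&\searrow\\
0&\to&1&\to&\cdots&\to&n-1&\to&n&\to&n+1&\to&\cdots
\end{array}
\]
The \emph{level} of an element is given by $|i|=|\overline{i}|=i$. Thus
$|sm|=|m|+1$ for all $m\in M$, and $n$ is the only element of level $n$. An
\emph{assignment} $\rho$ maps the variables to $M$, and $\rho(t)$ denotes the
resulting value of a term $t$.

\begin{definition}[Refutation]
An assignment $\rho$ \emph{refutes} a sequent $\Gamma\vdash\Delta$ of $T$ if
\begin{enumerate}
\item[(a)] $\rho(t)=\rho(u)$ for every equation $t=u$ in $\Gamma$;
\item[(b)] $\rho(a)\in\N$ and $\rho(a)+|\rho(b)|=n=\rho(c)$ for every
           $\Atwo(a,b,c)$ in $\Gamma$;
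\item[(c)] $\rho(b)=\overline{0}$ and $\rho(c)\in\N$ for every
           $\Aone(a,b,c)$ in $\Delta$.
\end{enumerate}
The \emph{weight} of $\Atwo(a,b,c)\in\Gamma$ under $\rho$ is the natural
number $\rho(a)$.
\end{definition}

Read upwards, \Rtwo\ replaces $sc$ by $c$ in the third argument. This destroys
(c) only when $c$ has the value $\overline{n-1}$, the one element outside $\N$
whose successor lies in $\N$. The next lemma removes that possibility.

\begin{lemma}\label{lem:gap}
If $\rho$ refutes a sequent $S$ of $T$, then some assignment $\rho'$ refutes
$S$ with the same weights and gives no term of $S$ the value $\overline{n-1}$.
\end{lemma}

\begin{proof}
Since $S$ has fewer than $n$ terms, there is $g\in\{0,\dots,n-1\}$ such that
no term of $S$ has the value $\overline{g}$ under $\rho$. We move everything
beyond this gap to the lower chain. Define $h\colon M\to M$ by
\[
h(\overline{i})=i\quad\text{for } g<i<n,\qquad
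h(m)=m\quad\text{for all other } m.
\]
Then $h(sm)=s\,h(m)$ for every $m\neq\overline{g}$. Indeed, if
$m=\overline{i}$ with $i>g$, both sides are $i+1$, and otherwise $h$ fixes
both $m$ and $sm$.

Put $\rho'(v)=h(\rho(v))$ for each variable $v$. The terms of $S$ are closed
under subterms and none has the value $\overline{g}$ under $\rho$, so
induction on $t$ gives
\[
\rho'(t)=h(\rho(t))\qquad\text{for every term } t \text{ of } S.
\]
Hence (a) holds for $\rho'$. Since $h$ preserves levels and fixes
$\overline{0}$ and every natural number, (b) and (c) hold for $\rho'$ and the
weights are unchanged. Finally, under $\rho'$ each term of $S$ has a value in
$\N$ or a value $\overline{i}$ with $i<g\leq n-1$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\rho$ refutes the conclusion $S$ of a rule application in $T$.
Then this application has an assumption $S'$, refuted by some assignment
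$\rho'$, with the following property. For every trace $\tau,\tau'$ following
$S,S'$, the weight of $\tau'$ under $\rho'$ is at most the weight of $\tau$
under $\rho$, and it is smaller if $\tau$ is a progress point.
\end{lemma}

\begin{proof}
We go through the six rules of Remark~\ref{rem:shape}, in the notation of
Figure~\ref{fig:rules}.

\emph{Case 1:} (Weak). Take $\rho'=\rho$.

\emph{Case 2:} \EqL. Take $\rho'=\rho$. By (a) we have $\rho(t)=\rho(u)$, so
exchanging $t$ and $u$ changes the value of no argument of any atom.

\emph{Case 3:} (Subst). Put $\rho'(v)=\rho(v[\theta])$ for the variables $v$
of the assumption $S'$. Then $\rho'(t)=\rho(t[\theta])$ for all terms $t$ of
$S'$, so (a)--(c) and the weights carry over.

\emph{Case 4:} \Case{\Atwo}. We change $\rho$ only on the fresh variables
$x,y,z$. All terms of $S$ therefore keep their values, and only the new
formulas need checking. By (b), $\rho(a)+|\rho(b)|=n=\rho(c)$.

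If $\rho(a)=0$, then $\rho(b)$ has level $n$, so $\rho(b)=n=\rho(c)$. Setting
$\rho'(y)=n$ refutes the left assumption, where no trace progresses.

If $\rho(a)>0$, set $\rho'(x)=\rho(a)-1$, $\rho'(y)=\rho(b)$ and $\rho'(z)=n$.
The three new equations of the right assumption hold, and $\Atwo(x,sy,z)$
satisfies (b) because $(\rho(a)-1)+(|\rho(b)|+1)=n$. So $\rho'$ refutes the
right assumption. The weight of the case-descendant is one less than that of
the principal formula.

\emph{Case 5:} \Rone. Condition (c) for $\Aone(0,b,b)$ requires both
$\rho(b)=\overline{0}$ and $\rho(b)\in\N$. So this case does not arise.

\emph{Case 6:} \Rtwo. Take $\rho'$ from Lemma~\ref{lem:gap}. Condition (c) for
$\Aone(sa,b,sc)$ gives $\rho'(b)=\overline{0}$ and $s\,\rho'(c)\in\N$. As $c$
is a term of $S$, we have $\rho'(c)\neq\overline{n-1}$, and hence
$\rho'(c)\in\N$. So $\rho'$ refutes the assumption, with unchanged weights.
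\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) We use the derivation of \cite{OBT}. For a variable $v$, both
$\Gamma,v=t\vdash\Delta$ and $\Gamma,t=v\vdash\Delta$ follow from
$\Gamma[v:=t]\vdash\Delta[v:=t]$ by \EqL: let one of the two substituted
variables of the rule be $v$ and the other be fresh. A double line labelled
\EqL\ stands for three such steps. Let $\mathcal{D}$ be the derivation
{\small
\begin{prooftree}
\AxiomC{}
\RightLabel{\Rone}
\UnaryInfC{$\vdash\Aone(0,y,y)$}
\RightLabel{\Rtwo}
\UnaryInfC{$\vdash\Aone(s0,y,sy)$}
\doubleLine\RightLabel{\EqL}
\UnaryInfC{$E_1\vdash\Aone(sx,y,z)$}
\AxiomC{$(\star)\ \Aone(x,sy,z)\vdash\Aone(sx,y,z)$}
\RightLabel{(Subst)}
\UnaryInfC{$\Aone(x_1,sy,z_1)\vdash\Aone(sx_1,y,z_1)$}
\RightLabel{\Rtwo}
\UnaryInfC{$\Aone(x_1,sy,z_1)\vdash\Aone(ssx_1,y,sz_1)$}
\doubleLine\RightLabel{\EqL}
\UnaryInfC{$E_2,\Aone(x_1,y_1,z_1)\vdash\Aone(sx,y,z)$}
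\RightLabel{\Case{\Aone}}
\BinaryInfC{$(\star)\ \Aone(x,sy,z)\vdash\Aone(sx,y,z)$}
\end{prooftree}}
\noindent
where $E_1=\{x=0,\ sy=y_1,\ z=y_1\}$ and $E_2=\{x=sx_1,\ sy=y_1,\ z=sz_1\}$.
Next put $E_3=\{x=0,\ y=y_1,\ z=y_1\}$, $E_4=\{x=sx_1,\ y=y_1,\ z=z_1\}$ and
\[
A\equiv\Atwo(x_1,sy_1,z_1),\qquad
B\equiv\Aone(x_1,sy_1,z_1),\qquad
C\equiv\Aone(sx_1,y_1,z_1).
\]
The following is a pre-proof, in which each bud bears the same mark as its
companion.
{\small
\begin{prooftree}
\AxiomC{}
\RightLabel{\Rone}
\UnaryInfC{$\vdash\Aone(0,y_1,y_1)$}
\doubleLine\RightLabel{\EqL}
\UnaryInfC{$E_3\vdash\Aone(x,y,z)$}
\AxiomC{$(\dagger)\ \Atwo(x,y,z)\vdash\Aone(x,y,z)$}
\RightLabel{(Subst)}
\UnaryInfC{$A\vdash B$}
\RightLabel{(Weak)}
\UnaryInfC{$A\vdash B,C$}
\AxiomC{$\mathcal{D}$}
\RightLabel{(Subst)}
\UnaryInfC{$B\vdash C$}
\RightLabel{(Weak)}
\UnaryInfC{$A,B\vdash C$}
\RightLabel{(Cut)}
\BinaryInfC{$A\vdash C$}
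\doubleLine\RightLabel{\EqL}
\UnaryInfC{$E_4,A\vdash\Aone(x,y,z)$}
\RightLabel{\Case{\Atwo}}
\BinaryInfC{$(\dagger)\ \Atwo(x,y,z)\vdash\Aone(x,y,z)$}
\end{prooftree}}
\noindent
A path that enters $\mathcal{D}$ never leaves it, so every infinite path
eventually repeats just one of the cycles $(\dagger)$ and $(\star)$. Each
antecedent on either cycle contains exactly one inductive atom. These atoms
form a trace that progresses once in each round. Thus the global trace
condition holds.

(2) The assignment with $x\mapsto n$, $y\mapsto\overline{0}$, $z\mapsto n$
refutes the root of $T$. Applying Lemma~\ref{lem:step} repeatedly, we obtain
an infinite path $S_0,S_1,\dots$ in $T$ and assignments $\rho_i$ refuting
$S_i$. By the global trace condition, some tail of this path is followed by a
trace $(\tau_i)_{i\geq k}$ with infinitely many progress points. By
Lemma~\ref{lem:step}, the weights of $\tau_i$ under $\rho_i$ form a
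non-increasing sequence of natural numbers that decreases infinitely often.
This is impossible, so $\mathcal{P}$ does not exist.
\end{proof}

We close this section by comparing the argument with the earlier ones. The
obstruction is the one found in \cite{OBT}: unfolding $\Atwo$ carries its
second argument ever further from that of $\Aone$, and finitely many sequents
cannot record the distance. There the distance is computed from the equations,
as an \emph{index}, and the points where it has been lost are located relative
to the cycles. Here the loss appears as the gap $\overline{g}$. Contraction
and weakening, which are the reason given in \cite{OBT} that the method of
\cite{KNTU} does not apply, cost nothing here, because refutation is a
condition on each formula separately.

The same structure handles the unary counterexample
$\mathrm{TeF}(p)\vdash\mathrm{FsT}(q)$ of \cite{OK}. In our notation $p$ and
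$q$ are constants, and the productions are
\[
\frac{}{\mathrm{TeF}(q)}\qquad
\frac{\mathrm{TeF}(sx)}{\mathrm{TeF}(x)}\qquad
\frac{}{\mathrm{FsT}(p)}\qquad
\frac{\mathrm{FsT}(x)}{\mathrm{FsT}(sx)}.
\]
Interpret $p$ by $\overline{0}$ and $q$ by $n$. In place of (b), require
$|\rho(t)|\leq n$ for $\mathrm{TeF}(t)\in\Gamma$, with weight $n-|\rho(t)|$.
In place of (c), require $\rho(t)\in\N$ for $\mathrm{FsT}(t)\in\Delta$. The
root is refuted, and Lemma~\ref{lem:gap} keeps its proof because $h$ fixes
both constants. In Case~4, choose the assumption $\Gamma,t=q\vdash\Delta$ if
the weight is $0$, and otherwise $\Gamma,t=y,\mathrm{TeF}(sy)\vdash\Delta$
with $\rho'(y)=\rho(t)$. Case~5 is excluded since $\overline{0}\notin\N$, and
the other cases are as before. So this sequent has no cut-free \CLKID\ proof
either.

\section{Conclusion}\label{sec:concl}

We have given a direct proof that $\Atwo(x,y,z)\vdash\Aone(x,y,z)$ needs (Cut)
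in \CLKID. The finiteness of a cyclic proof was needed only to bound the
number of terms in the conclusions of \Rtwo. The argument therefore also shows
that this number is unbounded in every cut-free \LKID\ proof of the sequent.

A question left open here is whether other choices of structure can show that
given restrictions on cut formulas reduce the strength of \CLKID.

\begin{thebibliography}{9}

\bibitem{BT}
S.~Berardi and M.~Tatsuta.
Explicit induction is not equivalent to cyclic proofs for classical logic with
inductive definitions.
\emph{Logical Methods in Computer Science} 15(3), 10:1--10:25, 2019.

\bibitem{Bro}
J.~Brotherston.
\emph{Sequent Calculus Proof Systems for Inductive Definitions}.
PhD thesis, University of Edinburgh, 2006.

\bibitem{BS}
J.~Brotherston and A.~Simpson.
Sequent calculi for induction and infinite descent.
\emph{Journal of Logic and Computation} 21(6), 1177--1216, 2011.

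\bibitem{DG}
A.~Das and M.~Girlando.
Cyclic proofs, hypersequents, and transitive closure logic.
arXiv:2205.08616, 2022.

\bibitem{KNTU}
D.~Kimura, K.~Nakazawa, T.~Terauchi and H.~Unno.
Failure of cut-elimination in cyclic proofs of separation logic.
\emph{Computer Software} 37(1), 39--52, 2020.

\bibitem{OBT}
Y.~Oda, J.~Brotherston and M.~Tatsuta.
The failure of cut-elimination in cyclic proof for first-order logic with
inductive definitions.
\emph{Journal of Logic and Computation} 35(2), exad068, 2025.
First version by Y.~Masuoka and M.~Tatsuta, arXiv:2106.11798, 2021.

\bibitem{OK}
Y.~Oda and D.~Kimura.
A study for recovering the cut-elimination property in cyclic proof systems by
restricting the arity of inductive predicates.
arXiv:2203.05791, 2022.

\bibitem{SNK}
K.~Saotome, K.~Nakazawa and D.~Kimura.
Failure of cut-elimination in the cyclic proof system of bunched logic with
inductive propositions.
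In \emph{FSCD 2021}, LIPIcs 195, 11:1--11:14, 2021.

\end{thebibliography}

\end{document}
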